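\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of well-posedness]{A short proof of the well-posedness of a mathematical model for Alzheimer's disease}
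\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Measure-valued transport equations; coagulation with diffusion; Wasserstein distance; Alzheimer's disease}

\begin{document}

\begin{abstract}
Bertsch, Franchi, Tesi and Tosin proved existence and uniqueness for a model of Alzheimer's disease which couples a nonlocal transport equation for a probability measure with a Smoluchowski system with diffusion. We give a short proof of their theorem. Once a large multiple of the unknown is added to both sides of each equation, the Picard map preserves probability measures and a box of nonnegative concentrations, and it is a contraction on the whole time interval. Existence, uniqueness, positivity and boundedness then follow from one application of Banach's theorem. The only estimates needed are linear: a Wasserstein bound for the transport equation and the maximum principle for the heat equation. We also weaken the hypothesis on the jump kernel, so that it covers the kernel proposed with the model.
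\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The model of Alzheimer's disease developed in \cite{BFMTT,BFTT17} describes a feedback between neurons and the protein beta-amyloid (A$\beta$). Neurons release monomers of A$\beta$, the monomers diffuse and aggregate, and the soluble aggregates damage the neurons. Bertsch, Franchi, Tesi and Tosin \cite{BFTT} proved that the resulting system has a unique global solution. Our aim is to give a much shorter proof of that result.

We first recall the equations. The tissue occupies a region $\Omega\subset\R^n$. For $1\le i<N$, the function $u_i(x,t)$ is the concentration of soluble polymers made of $i$ monomers, while $u_N(x,t)$ is the concentration of plaques. The damage suffered by a neuron is measured by a number $a\in[0,1]$, and the probability measure $f_{x,t}$ is the distribution of $a$ at the point $x$ and time $t$. Damage increases at the rate
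\begin{equation}\label{velocity}
v_x(a,t)=\int_{[0,1]}\cG_x(a,b)\,df_{x,t}(b)+\cS\bigl(x,a,u_1(x,t),\dots,u_{N-1}(x,t)\bigr),
\end{equation}
where $\cG$ accounts for transmission between neurons and $\cS$ for the toxicity of A$\beta$. In addition, at the rate $\eta(t)\chi(x,t)$, a neuron in the state $b$ jumps to a random state with law $P_{t,b}$. This produces the term
\begin{equation}\label{jump}
J[f]_{x,t}=\eta(t)\chi(x,t)\left(\int_{[0,1]}P_{t,b}\,df_{x,t}(b)-f_{x,t}\right).
\end{equation}
We split the reaction term of the $i$-th species into gain and loss, $R_i=\Gamma_i-\ell_iu_i$. The gains are
\begin{gather*}
\Gamma_1=C_\cF\int_{[0,1]}(\mu_0+a)(1-a)\,df_{x,t}(a),\\
\Gamma_i=\frac12\sum_{j=1}^{i-1}a_{j,i-j}u_ju_{i-j}\quad(1<i<N),\qquad
\Gamma_N=\frac12\sum_{\substack{j+k\ge N\\ j,k<N}}a_{j,k}u_ju_k,
\end{gather*}
and the loss rates are $\ell_i=\sigma_i+\sum_{j=1}^Na_{i,j}u_j$ for $i<N$ and $\ell_N=0$. With $Q_T=\Omega\times(0,T]$, the system reads
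\begin{equation}\label{system}
\begin{cases}
\partial_tf+\partial_a(vf)=J[f]&\text{in }\Omega\times[0,1]\times(0,T],\\
\eps\partial_tu_i-d_i\Delta u_i=R_i&\text{in }Q_T\quad(1\le i<N),\\
\eps\partial_tu_N=R_N&\text{in }Q_T.
\end{cases}
\end{equation}
The boundary of $\Omega$ has an impermeable part $\partial\Omega_0$ and a part $\partial\Omega_1$ through which A$\beta$ is drained. The initial and boundary conditions are
\begin{equation}\label{IBC}
\begin{cases}
f_{x,0}=(f_0)_x,\quad u_i(x,0)=u_{0i}(x)&\text{for }x\in\Omega\quad(1\le i\le N),\\
\partial_nu_i=0\ \text{ on }\partial\Omega_0,\quad\partial_nu_i=-\gamma_iu_i\ \text{ on }\partial\Omega_1&\text{for }t>0\quad(1\le i<N).
\end{cases}
\end{equation}

The proof in \cite{BFTT} passes to Lagrangian variables, makes the characteristics an additional unknown, and shows that the new system is equivalent to the old one. The new system is solved for short times by two nested fixed point arguments, the outer one involving two topologies. Positivity, a priori bounds and continuation are then established separately.

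None of these steps is needed if we keep the unknowns $(f,u)$ and, for a large constant $\Lambda$, write the equations as
\begin{equation}\label{shift}
\partial_tf+\partial_a(vf)+\Lambda f=\Lambda\Bigl(f+\frac{J[f]}{\Lambda}\Bigr),\qquad
\partial_tu_i-\frac{d_i}{\eps}\Delta u_i+\Lambda u_i=\Lambda u_i+\frac{R_i}{\eps},
\end{equation}
with $d_N=0$. The measure $f+J[f]/\Lambda$ is again a probability measure. The function $\Lambda u_i+R_i/\eps$ is nonnegative, and it can be bounded for one $i$ after another, because $\Gamma_i$ involves no $u_j$ with $j\ge i$. We freeze $v$ and the right-hand sides and solve the linear equations that remain. This maps a fixed set of bounded nonnegative pairs $(f,u)$ into itself on all of $[0,T]$, and an exponential weight in time makes the map a contraction.

Section \ref{sec:statement} contains the hypotheses and the theorem. The linear transport equation is treated in Section \ref{sec:char}, the linear diffusion equations in Section \ref{sec:diffusion}, and the contraction in Section \ref{sec:global}. Appendix \ref{app} recalls the standard facts on measures and measurability that we use.

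A few words on earlier work are in order. The closest result is of course \cite{BFTT}, from which we take the notion of solution, the use of the distance $\cW_1$, the triangular structure of the gains, and the appeal to \cite{Nittka} for the linear heat equation. A compartmental variant of the model is studied in \cite{Tesi}.

The tools we combine are classical. Picard iteration in a transport distance goes back to Dobrushin \cite{Dobrushin}; for equations with sources see \cite{CCC,PR}. The shift by $\Lambda$ is known as uniformization for jump processes \cite{Jensen} and is the starting point of monotone iteration for parabolic equations \cite{Sattinger}. It is also used in \cite[Section 3.1]{CCC} to prove positivity. Testing against solutions of a regularized backward equation is the usual duality method, as in \cite[Section 8.1]{AGS}. The exponential weight is due to Bielecki \cite{Bielecki} and is applied to measure-valued population models in \cite{DGMS}. What we add is an arrangement of these tools which reduces the coupled problem to a single contraction.

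\section{Problem statement and main result}\label{sec:statement}

Let $T>0$ and $N\ge2$. Let $\Omega\subset\R^n$ be open and bounded, with a smooth boundary which is the disjoint union of $\partial\Omega_0$ and $\partial\Omega_1$. We write $\pair{\nu}{\rho}=\int\rho\,d\nu$, and we denote by $X$ the set of probability measures on $[0,1]$ with the Wasserstein distance
\begin{equation}\label{KR}
\cW_1(\nu,\nu')=\sup\bigl\{\pair{\nu-\nu'}{\rho}:\ \rho\in C^1([0,1]),\ |\rho'|\le1\bigr\}.
\end{equation}
A family $(\nu_y)$ in $X$ is called measurable if $y\mapsto\pair{\nu_y}{\rho}$ is measurable for each $\rho\in C([0,1])$. Let $\cL$ be the set of measurable families $(f_{x,t})$ such that $t\mapsto f_{x,t}$ belongs to $C([0,T];X)$ for a.e.\ $x\in\Omega$. Families that agree for a.e.\ $x$ are identified.

\subsection{Hypotheses on the data}
All data are understood to be measurable in $x$, and derivatives are distributional.
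\begin{itemize}
\item[$(H_1)$] The constants $\eps,C_\cF,\mu_0,d_i,\sigma_i,\gamma_i,a_{i,j}$ $(1\le i<N,\ 1\le j\le N)$ are positive.
\item[$(H_2)$] $0\le u_{0i}\in C(\overline\Omega)$ for $1\le i\le N$, and $(f_0)_x\in X$ for a.e.\ $x$.
\item[$(H_3)$] $0\le\eta\in C([0,T])$, and $\chi:Q_T\to\{0,1\}$ is measurable.
\item[$(H_4)$] There is a constant $C$ such that, for a.e.\ $x$, the function $\cG_x$ is continuous on $[0,1]^2$, vanishes at $a=1$, and satisfies $-C\le\partial_a\cG_x\le0$ and $|\partial_b\cG_x|\le C$.
\item[$(H_5)$] For a.e.\ $x$, the function $\cS(x,\cdot,\cdot)$ is continuous on $[0,1]\times[0,\infty)^{N-1}$ and vanishes at $a=1$. For each compact $K\subset[0,\infty)^{N-1}$ there is a constant $C(K)$ such that, for a.e.\ $x$, we have $-C(K)\le\partial_a\cS\le0$ and $|\nabla_u\cS|\le C(K)$ on $[0,1]\times K$.
\item[$(H_6')$] $(P_{t,b})$ is a Borel measurable family in $X$, and there is a constant $L$ such that
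$$\cW_1(P_{t,b},P_{t,b'})\le L|b-b'|\qquad\text{for }t\in[0,T],\ b,b'\in[0,1].$$
\end{itemize}

\begin{remark}\label{rem:H6}
Hypotheses $(H_{1-5})$ are those of \cite{BFTT}. In place of $(H_6')$, that paper has a hypothesis $(H_6)$: the probability measures $P_{t,b}$ have a continuous density $P(t,b,a)$, which is $L$-Lipschitz in $(b,a)$ and vanishes for $a<b$. This implies $(H_6')$. Indeed, in \eqref{KR} we may assume $\rho(0)=0$, so that $|\rho|\le1$ and
$$\pair{P_{t,b}-P_{t,b'}}{\rho}\le\int_0^1|P(t,b,a)-P(t,b',a)|\,da\le L|b-b'|.$$

Read literally, $(H_6)$ cannot be satisfied, since $P(t,1,\cdot)$ would have integral $1$ and vanish on $[0,1)$. Our proof makes no use of this, and $(H_6')$ covers both natural corrections. One may drop the condition that $P$ vanish for $a<b$, which was not needed in the estimate above. Or one may keep it and let $P_{t,b}$ concentrate as $b\to1$. The latter happens for the kernel proposed in the introduction of \cite{BFTT}, the uniform distribution on $[b,(1+b)/2]$, completed by $P_{t,1}=\delta_1$. This is the law of $b+\xi(1-b)/2$ with $\xi$ uniform in $[0,1]$, so it satisfies $(H_6')$ with $L=1$.
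\end{remark}

\subsection{Main result}
For $1\le i<N$ we set
$$\cE_i(w,\psi)=\frac{d_i}{\eps}\left(\int_\Omega\nabla w\cdot\nabla\psi\,dx+\gamma_i\int_{\partial\Omega_1}w\psi\,d\sigma\right).$$
The following notion of solution is the one of \cite[Definition 2.2]{BFTT}.

\begin{definition}\label{def:solution}
A pair $(f,u)$, with $u=(u_1,\dots,u_N)$, is a \emph{solution} of \eqref{system}--\eqref{IBC} in $[0,T]$ if:
\begin{itemize}
\item[$(i)$] $f\in\cL$, and $0\le u_i\in C(\overline Q_T)$ for all $i$;
\item[$(ii)$] for a.e.\ $x$, all $\tau\in[0,T]$ and all $\phi\in C^1([0,1]\times[0,T])$,
$$\pair{f_{x,\tau}}{\phi(\cdot,\tau)}-\pair{(f_0)_x}{\phi(\cdot,0)}
=\int_0^\tau\bigl(\pair{f_{x,t}}{\partial_t\phi+v_x\partial_a\phi}+\pair{J[f]_{x,t}}{\phi}\bigr)\,dt;$$
\item[$(iii)$] for $i<N$, $u_i\in L^2(0,T;H^1(\Omega))$ and, for all $\psi\in H^1(0,T;H^1(\Omega))$ with $\psi(\cdot,T)=0$,
$$\int_0^T\cE_i(u_i,\psi)\,dt=\iint_{Q_T}\Bigl(u_i\partial_t\psi+\frac{R_i}{\eps}\psi\Bigr)+\int_\Omega u_{0i}\psi(\cdot,0);$$
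\item[$(iv)$] $\partial_tu_N\in C(\overline Q_T)$, $\eps\partial_tu_N=R_N$ and $u_N(\cdot,0)=u_{0N}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Under $(H_{1-5})$ and $(H_6')$, problem \eqref{system}--\eqref{IBC} has exactly one solution in $[0,T]$.
\end{theorem}

By Remark \ref{rem:H6}, this contains the main result of \cite{BFTT}, Theorem 2.4 there.

\section{The characteristics}\label{sec:char}

The variable $x$ plays no role in this section. We call $v\in C([0,1]\times[0,T])$ \emph{admissible} if it is nonincreasing and uniformly Lipschitz in $a$, and $v(1,\cdot)=0$. Then $v\ge0$ and the constant $1$ is a characteristic. Hence the problem
$$\partial_tA_{s,t}(a)=v(A_{s,t}(a),t),\qquad A_{s,s}(a)=a$$
defines a continuous flow $A_{s,t}:[0,1]\to[0,1]$ for $0\le s\le t\le T$.

Fix $\Lambda>0$ and $\nu^0\in X$. Given an admissible $v$ and a measurable family $(g_t)$ in $X$, consider
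\begin{equation}\label{lin transport}
\partial_t\nu+\partial_a(v\nu)+\Lambda\nu=\Lambda g,\qquad\nu_0=\nu^0.
\end{equation}
Put $D_v\phi=\partial_t\phi+v\partial_a\phi-\Lambda\phi$. A solution of \eqref{lin transport} is a curve $\nu\in C([0,T];X)$ such that
\begin{equation}\label{weak transport}
\pair{\nu_\tau}{\phi(\cdot,\tau)}-\pair{\nu^0}{\phi(\cdot,0)}
=\int_0^\tau\bigl(\pair{\nu_t}{D_v\phi}+\Lambda\pair{g_t}{\phi}\bigr)\,dt
\end{equation}
for all $\tau\in[0,T]$ and $\phi\in C^1([0,1]\times[0,T])$.

\begin{lemma}\label{lem:existence}
A solution of \eqref{lin transport} is given by
\begin{equation}\label{duhamel}
\pair{\nu_t}{\rho}=e^{-\Lambda t}\pair{\nu^0}{\rho\circ A_{0,t}}
+\int_0^t\Lambda e^{-\Lambda(t-s)}\pair{g_s}{\rho\circ A_{s,t}}\,ds,\qquad\rho\in C([0,1]).
\end{equation}
\end{lemma}

\begin{proof}
The weights in \eqref{duhamel} have total mass $1$, so $\nu_t\in X$. By dominated convergence, $\nu_t$ is continuous in $t$. The chain rule gives
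$$e^{-\Lambda(\tau-s)}\phi(A_{s,\tau}(a),\tau)-\phi(a,s)=\int_s^\tau e^{-\Lambda(t-s)}(D_v\phi)(A_{s,t}(a),t)\,dt.$$
Integrate this identity against $d\nu^0(a)$ at $s=0$, and against $\Lambda\,dg_s(a)\,ds$ over $0\le s\le\tau$. By Fubini's theorem, the sum of the two results is \eqref{weak transport}.
\end{proof}

The next estimate holds for all solutions, not only for those given by \eqref{duhamel}.

\begin{lemma}\label{lem:stability}
Let $\nu$ and $\nu'$ solve \eqref{lin transport} with data $(v,g)$ and $(v',g')$ and the same $\nu^0$. Then
$$\cW_1(\nu_\tau,\nu'_\tau)\le\int_0^\tau\bigl(\|v(\cdot,t)-v'(\cdot,t)\|_\infty+\Lambda\cW_1(g_t,g'_t)\bigr)\,dt
\qquad\text{for }\tau\in[0,T].$$
In particular, \eqref{lin transport} has only one solution.
\end{lemma}

\begin{proof}
Let $p$ be a Bernstein polynomial of $v$ in the variables $(a,t)$. Bernstein approximation preserves monotonicity and endpoint values, so $p$ is admissible. Its flow $B_{s,t}$ is smooth, and
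$$0<\partial_aB_{t,\tau}(a)=\exp\int_t^\tau\partial_ap(B_{t,s}(a),s)\,ds\le1.$$
Given $\rho\in C^1([0,1])$ with $|\rho'|\le1$, set
$$\phi(a,t)=e^{-\Lambda(\tau-t)}\rho(B_{t,\tau}(a))\qquad\text{for }t\le\tau,$$
and extend $\phi$ to a $C^1$ function on $[0,1]\times[0,T]$. For $t\le\tau$ we have $|\partial_a\phi|\le1$ and $D_p\phi=0$, whence
$$D_v\phi=(v-p)\partial_a\phi,\qquad D_{v'}\phi=(v'-p)\partial_a\phi.$$
Subtracting the identities \eqref{weak transport} for $\nu$ and $\nu'$, we obtain
$$\pair{\nu_\tau-\nu'_\tau}{\rho}\le\int_0^\tau\bigl(\|(v-p)(\cdot,t)\|_\infty+\|(v'-p)(\cdot,t)\|_\infty+\Lambda\cW_1(g_t,g'_t)\bigr)\,dt.$$
Let the degree tend to infinity, so that $p\to v$ uniformly, and take the supremum over $\rho$.
\end{proof}

\section{The linear diffusion equations}\label{sec:diffusion}

Fix $\Lambda>0$, $1\le i\le N$ and $w_0\in C(\overline\Omega)$, and consider
\begin{equation}\label{lin heat}
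\partial_tw-\frac{d_i}{\eps}\Delta w+\Lambda w=h,\qquad w(\cdot,0)=w_0.
\end{equation}
If $i<N$, we take $h\in L^\infty(Q_T)$ and impose the boundary conditions in \eqref{IBC}. A solution is then a function $w\in C(\overline Q_T)\cap L^2(0,T;H^1(\Omega))$ which satisfies the identity in Definition \ref{def:solution}$(iii)$ with $w$, $w_0$, $h-\Lambda w$ in place of $u_i$, $u_{0i}$, $R_i/\eps$. If $i=N$, we set $d_N=0$ and take $h\in C(\overline Q_T)$. The equation is then an ordinary one, and its unique solution is
\begin{equation}\label{ode}
w(x,t)=e^{-\Lambda t}w_0(x)+\int_0^te^{-\Lambda(t-s)}h(x,s)\,ds.
\end{equation}

For $i<N$ we quote the same linear existence theorem as \cite{BFTT}.

\begin{proposition}[{\cite[Theorems 2.10 and 3.3]{Nittka}}]\label{prop:nittka}
Let $i<N$, $w_0\in C(\overline\Omega)$ and $h\in L^\infty(Q_T)$. Then \eqref{lin heat} has a solution $w\in C(\overline Q_T)\cap L^2(0,T;H^1(\Omega))$.
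\end{proposition}

The theorems in \cite{Nittka} allow any bounded measurable Robin coefficient, and are stated for bounded connected Lipschitz domains with $n\ge2$. We apply them to each component of $\Omega$. If $n=1$, we solve in $\Omega\times(0,1)$, with Neumann conditions on the new sides, and average over the added variable.

\begin{lemma}\label{lem:comparison}
Let $w$ solve \eqref{lin heat} and let $c,\kappa\ge0$. If $w_0\le c$ and $h\le(\Lambda+\kappa)ce^{\kappa t}$ a.e., then $w\le ce^{\kappa t}$. In particular, the solution is unique, and it is nonnegative if $w_0$ and $h$ are.
\end{lemma}

\begin{proof}
For $i=N$ this follows from \eqref{ode}. For $i<N$, the weak formulation gives $w(\cdot,0)=w_0$ and $\partial_tw\in L^2(0,T;H^1(\Omega)')$. We may therefore test with $\zeta=(w-ce^{\kappa t})^+$, which yields
$$\frac12\frac{d}{dt}\int_\Omega\zeta^2=-\cE_i(w,\zeta)+\int_\Omega\bigl(h-\Lambda w-\kappa ce^{\kappa t}\bigr)\zeta .$$
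Where $\zeta>0$ we have $w>ce^{\kappa t}\ge0$. Hence $\cE_i(w,\zeta)\ge0$ and the last integral is nonpositive. Since $\zeta(\cdot,0)=0$, we get $\zeta\equiv0$. For the last two assertions take $c=0$ and use linearity.
\end{proof}

\section{Global existence and uniqueness}\label{sec:global}

We have $0\le\Gamma_1\le C_\cF(1+\mu_0)$ for every probability measure $f_{x,t}$, and for $i>1$ the gain $\Gamma_i$ is a polynomial in $u_1,\dots,u_{i-1}$. So we can choose $M_1,\dots,M_N$ in this order, \emph{each as large as we wish}, such that
\begin{equation}\label{M}
u_{0i}\le M_i,\qquad 0\le\Gamma_i\le\eps M_i\quad\text{whenever }0\le u_j\le M_je^T\text{ for all }j<i.
\end{equation}
Let $K=\prod_{i=1}^N[0,M_ie^T]$, and fix $\Lambda>0$ such that
\begin{equation}\label{Lambda}
\eta\le\Lambda\ \text{ on }[0,T],\qquad\ell_i\le\eps\Lambda\ \text{ on }K\quad(1\le i\le N).
\end{equation}

\begin{definition}
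We denote by $\cZ$ the set of pairs $z=(f,u)\in\cL\times C(\overline Q_T;\R^N)$ such that $0\le u_i(x,t)\le M_ie^t$ for all $i$. For $\kappa>0$, and with $|u|=\sum_i|u_i|$, we set
$$\dist_\kappa(z,z')=\esssup_{x\in\Omega}\,\max_{0\le t\le T}e^{-\kappa t}\bigl(\cW_1(f_{x,t},f'_{x,t})+|u(x,t)-u'(x,t)|\bigr).$$
\end{definition}

The set $\cZ$ contains the constant curve $(f_0,u_0)$. It is complete, because $X$ is complete and the conditions which define $\cZ$ pass to uniform limits. To each $z\in\cZ$ we associate the velocity $v$ of \eqref{velocity} and, following \eqref{shift}, the sources
$$g=f+\frac{J[f]}{\Lambda},\qquad h_i=\Lambda u_i+\frac{R_i}{\eps}.$$

\begin{lemma}\label{lem:data}
There is a constant $C_0>0$, independent of $\kappa$, such that for all $z,z'\in\cZ$, a.e.\ $x$ and all $t$:
\begin{itemize}
\item[$(i)$] $v_x$ is admissible, $g_{x,t}\in X$, and $0\le h_i(x,t)\le(\Lambda+1)M_ie^t$;
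\item[$(ii)$] $\|(v_x-v'_x)(\cdot,t)\|_\infty+\Lambda\cW_1(g_{x,t},g'_{x,t})+|(h-h')(x,t)|\le C_0e^{\kappa t}\dist_\kappa(z,z')$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Admissibility follows from $(H_4)$, $(H_5)$ and the continuity of $f$ and $u$ in $t$. With $\theta=\eta\chi/\Lambda$ we have
$$g_{x,t}=(1-\theta)f_{x,t}+\theta\int P_{t,b}\,df_{x,t}(b),\qquad
h_i=\Bigl(\Lambda-\frac{\ell_i}{\eps}\Bigr)u_i+\frac{\Gamma_i}{\eps}.$$
By \eqref{Lambda}, both $\theta$ and $\ell_i/(\eps\Lambda)$ lie in $[0,1]$. Together with \eqref{M}, this gives the remaining claims.

$(ii)$ Let $|\rho'|\le1$. The quantities $v_x(a,t)$, $\pair{g_{x,t}}{\rho}$ and $h_i(x,t)$ depend on $f$ only through the integrals against $df_{x,t}(b)$ of
$$\cG_x(a,b),\qquad(1-\theta)\rho(b)+\theta\pair{P_{t,b}}{\rho},\qquad(\mu_0+b)(1-b).$$
These functions of $b$ have Lipschitz constants at most $C$, $\max\{1,L\}$ and $1+\mu_0$, respectively. The dependence on $u$ is through $\cS$ and through polynomials, which are uniformly Lipschitz on $K$. By \eqref{KR}, the left-hand side of $(ii)$ is thus at most $C_0\bigl(\cW_1(f_{x,t},f'_{x,t})+|(u-u')(x,t)|\bigr)$.
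\end{proof}

We now define $\cH(z)=(\bar f,\bar u)$. For a.e.\ $x$, the curve $t\mapsto\bar f_{x,t}$ is the solution of \eqref{lin transport} with velocity $v_x$, source $g_{x,t}$ and initial value $(f_0)_x$. The function $\bar u_i$ is the solution of \eqref{lin heat} with source $h_i$ and initial value $u_{0i}$; note that $h_N$ is continuous. The families $g$, $h$ and $\bar f$ are measurable, as we check in Appendix \ref{app}.

\begin{proposition}\label{prop:contraction}
The map $\cH$ sends $\cZ$ into itself. If $\kappa=2(N+1)C_0$, it is a contraction for $\dist_\kappa$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:existence} gives $\bar f\in\cL$. Lemma \ref{lem:data}$(i)$ and Lemma \ref{lem:comparison}, with $c=M_i$ and exponent $1$, give $0\le\bar u_i\le M_ie^t$. Hence $\cH(z)\in\cZ$.

Let $z,z'\in\cZ$ and $c=C_0\dist_\kappa(z,z')/\kappa$, so that the right-hand side of Lemma \ref{lem:data}$(ii)$ equals $\kappa ce^{\kappa t}$. We apply Lemma \ref{lem:stability} to $\bar f_x$ and $\bar f'_x$, and Lemma \ref{lem:comparison} to $\pm(\bar u_i-\bar u'_i)$. For a.e.\ $x$ and all $t$, we find
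$$\cW_1(\bar f_{x,t},\bar f'_{x,t})\le\int_0^t\kappa ce^{\kappa s}\,ds\le ce^{\kappa t},\qquad
|\bar u_i(x,t)-\bar u'_i(x,t)|\le ce^{\kappa t}.$$
Therefore $\dist_\kappa(\cH(z),\cH(z'))\le(N+1)c=\frac12\dist_\kappa(z,z')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\Lambda(g-f)=J[f]$ and $h_i-\Lambda u_i=R_i/\eps$. So a pair $z\in\cZ$ satisfies Definition \ref{def:solution} if and only if it solves the linear problems \eqref{lin transport} and \eqref{lin heat} with the data $v,g,h$ computed from $z$ itself. Since these problems have unique solutions, this means that $\cH(z)=z$. By Banach's theorem, $\cZ$ contains exactly one solution.

Finally, consider any two solutions. Their components $u_i$ are nonnegative and continuous on $\overline Q_T$, hence bounded. We may therefore choose the $M_i$ in \eqref{M} so large that both solutions belong to $\cZ$, and then they coincide.
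\end{proof}

\appendix

\section{Probability measures and measurability}\label{app}

Formula \eqref{KR} is the Kantorovich--Rubinstein duality, in which Lipschitz functions have been replaced by $C^1$ functions by uniform approximation. The space $X$ is compact, and $\nu_k\to\nu$ in $X$ if and only if $\pair{\nu_k}{\rho}\to\pair{\nu}{\rho}$ for all $\rho\in C([0,1])$. For these facts see \cite[Section 7.1]{AGS}. A countable set of functions $\rho$ suffices in \eqref{KR}, so the distance between two measurable families is measurable.

It remains to check the measurability claimed in Section \ref{sec:global}. We use the product of the Lebesgue $\sigma$-algebra in $x$ and the Borel $\sigma$-algebra in the other variables, and we discard a null set of points $x$. We take $\chi$ to be Borel, which does not affect Definition \ref{def:solution}. Two standard rules suffice.
\begin{itemize}
\item[(a)] A function which is measurable in $x$ and continuous in the other variables is jointly measurable.
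\item[(b)] If $(\nu_y)$ is a measurable family in $X$ and $\Phi(y,a)$ is bounded and measurable, then $y\mapsto\pair{\nu_y}{\Phi(y,\cdot)}$ is measurable. (Apply the monotone class theorem, starting from products $\Phi_1(y)\rho(a)$.)
\end{itemize}
If $f\in\cL$, then $x\mapsto\pair{f_{x,t}}{\rho}$ is measurable for a.e.\ $t$ by Fubini's theorem, and so for every $t$ by continuity. By (a) and (b), it follows that $f$, $v$, $g$ and $h$ are jointly measurable. Extend $v_x(\cdot,t)$ by constants outside $[0,1]$. The flow of $v_x$ is the pointwise limit of its Picard iterates, so it is measurable in $x$, and by (a) it is jointly measurable in $(x,s,t,a)$. Rule (b) and Fubini's theorem, applied to \eqref{duhamel}, now show that $\bar f$ is measurable.

\end{document}
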